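\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dbar}{\partial_{\bar z}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Shape optimization with large magnetic fields via the Cauchy transform]
{On shape optimization with large magnetic fields\\ via the Cauchy transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lotoreichik and Morin proved an eigenvalue inequality which shows that planar domains
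minimizing the $n$-th magnetic Dirichlet eigenvalue approach a disk as the field grows.
We give a short, self-contained proof of it. The main step is one integration by parts,
with a weight built from the Cauchy transform of the domain. No torsion function,
symmetrization or isoperimetric inequality is used. The proof applies to all bounded open
sets, has explicit constants, and gives the square of the Fraenkel asymmetry in place of
the cube.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Erd\H{o}s~\cite{E} showed that the disk has the smallest ground state energy among planar
domains of given area, for the Dirichlet Laplacian with a constant magnetic field.
A stability estimate for this inequality is due to Ghanta, Junge and Morin~\cite{GJM}.
Numerical experiments led Baur~\cite{B} to conjecture that the disk also minimizes the
$n$-th eigenvalue as soon as the flux is at least $2\pi n$. Lotoreichik and
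Morin~\cite{LM} obtained an asymptotic form of this statement: in a strong field, a domain
can only compete with the disk if it is close to a disk.

Their argument goes through the torsion function. The lower bound of Helffer and Persson
Sundqvist~\cite{HS}, which refines~\cite{EKP}, is combined with the Faber--Krahn
inequality to control the first eigenvalue by the maximum of the torsion function. This
maximum is then compared with that of the disk, with a remainder that is cubic in the
asymmetry, as in~\cite{K}. The comparison is the deep step. It applies the quantitative
isoperimetric inequality~\cite{FMP} to the level sets of the torsion function, and then
relates their asymmetry to that of the domain. Recently Acampora, Lamboley and
Mazari-Fouquer~\cite{ALM} made the remainder quadratic, with a non-explicit constant, by
means of the sharp quantitative Saint-Venant inequality~\cite{BDV}. Inserting their result
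in~\cite{LM} improves the exponent there, but rests on a harder theorem.

In this note we replace the torsion function by the Cauchy transform of the domain. This is
the integral over the domain of an explicit kernel, whose real part has disks as superlevel
sets. The comparison with the disk then becomes an elementary computation.

\subsection{Statement of the results}
Let $\Omega\subset\R^2$ be a bounded open set of unit area, and let $\D$ be the disk of
unit area centred at the origin. Its radius is $R=\pi^{-1/2}$. For $B\ge0$ consider
\[
\mathscr L_{\Omega,B}=-(\nabla-i\mathbf A)^2-B,\qquad \mathbf A=(-Bx_2,0)^\top,
\]
with Dirichlet boundary conditions, that is, with form domain $H^1_0(\Omega)$. We write
$\lambda_1(\Omega,B)\le\lambda_2(\Omega,B)\le\cdots$ for its eigenvalues, counted with
multiplicity. The Fraenkel asymmetry of $\Omega$ is
\[
\alpha(\Omega)=\inf_{x\in\R^2}|\Omega\,\triangle\,(\D+x)|\in[0,2].
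\]
The main result of~\cite{LM}, Theorem~1 there, asserts that for each $n\in\N$ there are
$c_n,B_n>0$ such that
\begin{equation}\label{eq.LM}
\frac{\lambda_n(\Omega,B)}{\lambda_n(\D,B)}\ge 1+c_nB\alpha(\Omega)^3-\frac{\ln B}{c_n}
\end{equation}
for all $B\ge B_n$ and all bounded simply-connected domains $\Omega$ of unit area. We prove
it in the following stronger form.

\begin{theorem}\label{thm.main}
Let $\Omega\subset\R^2$ be a bounded open set of unit area. For all $n\in\N$ and
$B\ge4\pi$,
\begin{equation}\label{eq.main}
\frac{\lambda_n(\Omega,B)}{\lambda_n(\D,B)}\ge
\frac{1}{B^{n+1}}\exp\Big(\frac{B\alpha(\Omega)^2}{128\pi}\Big).
\end{equation}
In particular, \eqref{eq.LM} holds with $B_n=4\pi$ and
$c_n=\min\big\{\frac1{256\pi},\frac1{n+1}\big\}$.
\end{theorem}

Thus, if $B\ge4\pi$ and $\lambda_n(\Omega,B)\le\lambda_n(\D,B)$, then
$\alpha(\Omega)^2\le128\pi(n+1)B^{-1}\ln B$. Like~\eqref{eq.LM}, this does not settle
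Baur's conjecture. We do not treat the companion results of~\cite{LM} on rectangles and
Dirac operators.

As in~\cite{LM}, we divide a lower bound for $\lambda_1(\Omega,B)$ by an upper bound for
$\lambda_n(\D,B)$. There are three ingredients, each proved in full below.
\begin{itemize}
\item A bound on the Cauchy transform $u$ of $\Omega$ (Lemma~\ref{lem.cauchy}). The
inequality $|u|\le R$ is due to Ahlfors and Beurling~\cite{AB}. We follow its classical
proof and keep the remainder. This inequality was used by Alexander~\cite{A} to approximate
$\bar z$ by holomorphic functions, and it is a known route to isoperimetric results;
see~\cite{GK} and the recent paper~\cite{WZ}.
\item An upper bound for the disk (Lemma~\ref{lem.upper}), using the trial functions
of~\cite[Section~5]{HS}.
\item A lower bound for general sets (Lemma~\ref{lem.lower}). It rests on the
Carleman--H\"ormander inequality for $\dbar$, and on H\"ormander's device of adding a
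bounded strictly subharmonic function to the weight~\cite{H}. The exponential factor comes
from the oscillation of a weight, as in~\cite{EKP,HS}.
\end{itemize}
The point that appears to be new is to build the weight from $|u|^2$. The argument needs
only a differential inequality for the weight, so no boundary value problem has to be
solved, and the topology and regularity of $\Omega$ play no role.

Section~\ref{sec.cauchy} deals with the Cauchy transform. The two eigenvalue bounds and
Theorem~\ref{thm.main} are proved in Section~\ref{sec.eigenvalues}.

\section{On the maximum of the Cauchy transform}\label{sec.cauchy}

We identify $\R^2$ with $\C$ by $z=x_1+ix_2$, write
$\partial_z=\frac12(\partial_1-i\partial_2)$ and $\dbar=\frac12(\partial_1+i\partial_2)$,
and denote Lebesgue measure by $m$. The Cauchy transform of $\Omega$ is
\[
u(z)=\frac1\pi\int_\Omega\frac{\mathrm{d} m(w)}{z-w}.
\]
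Since $1/(\pi z)$ is a fundamental solution of $\dbar$, we have $u=\bar z+F$ in $\Omega$,
with $F$ holomorphic. Hence $|u|^2=|z|^2+2\Re(zF)+|F|^2$ is smooth in $\Omega$, and
\begin{equation}\label{eq.sub}
\Delta|u|^2=4+4|F'|^2\ge4\qquad\text{in }\Omega.
\end{equation}

\begin{lemma}\label{lem.cauchy}
If $\Omega$ is a bounded open set of unit area, then
$|u|\le R\big(1-\frac{\alpha(\Omega)^2}{64}\big)$ everywhere.
\end{lemma}

\begin{proof}
Fix $z$ and choose $\theta\in\R$ with $|u(z)|=e^{i\theta}u(z)$. The substitution
$\zeta=e^{-i\theta}(z-w)$ maps $\Omega$ onto a congruent set $E$, and
$\pi|u(z)|=\int_E\Re(1/\zeta)\dd m$. We compare $E$ with the disk $K=\{|\zeta-R|<R\}$,
which also has unit area. In polar coordinates,
\[
\int_K\Re\frac1\zeta\dd m
=\int_{-\pi/2}^{\pi/2}\int_0^{2R\cos\phi}\cos\phi\dd r\dd\phi=\pi R.
\]
Put $q(\zeta)=1-|\zeta-R|^2/R^2$ and
\[
k(\zeta)=\Re\frac1\zeta-\frac1{2R}=\frac{R\,q(\zeta)}{2|\zeta|^2}.
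\]
Then $k\le0$ outside $K$, while $k\ge q/(8R)$ in $K$ because $|\zeta|\le2R$ there. As
$|K|=|E|$,
\[
\pi\big(R-|u(z)|\big)=\int_Kk\dd m-\int_Ek\dd m
\ge\int_{K\setminus E}k\dd m\ge\frac1{8R}\int_{K\setminus E}q\dd m.
\]
Let $\delta=|K\setminus E|=\frac12|K\triangle E|\ge\frac12\alpha(\Omega)$. For
$0\le t\le1$, the annulus $K\cap\{q\le t\}$ has area $t$. Therefore
\[
\int_{K\setminus E}q\dd m=\int_0^1\big|(K\setminus E)\cap\{q>t\}\big|\dd t
\ge\int_0^\delta(\delta-t)\dd t=\frac{\delta^2}{2}\ge\frac{\alpha(\Omega)^2}{8}.
\]
We obtain $R-|u(z)|\ge\alpha(\Omega)^2/(64\pi R)$, which is the claim since $\pi R^2=1$.
\end{proof}

\begin{remark}
Although we do not need it, the lemma also gives the quadratic estimate for the torsion
function $\varphi^\Omega\in H^1_0(\Omega)$, $-\Delta\varphi^\Omega=1$, with an explicit
constant. Let $M=\sup_\Omega|u|$. By~\eqref{eq.sub}, $\frac14(M^2-|u|^2)$ is a non-negative
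supersolution of the torsion equation. The maximum principle on smooth open sets exhausting
$\Omega$ gives $\varphi^\Omega\le M^2/4$. Hence
\[
\|\varphi^\D\|_\infty-\|\varphi^\Omega\|_\infty\ge\frac{R^2-M^2}{4}
\ge\frac{\alpha(\Omega)^2}{256\pi}.
\]
This is the case of dimension two, $p=\infty$ and constant source in~\cite{ALM}.
\end{remark}

\section{Eigenvalues of the magnetic Laplacian}\label{sec.eigenvalues}

We first recall the usual complex form of the Rayleigh quotient. On $C_c^\infty(\Omega)$
one has $\mathscr L_{\Omega,B}=P^*P$, where $P=2\dbar+iBx_2$ and the star denotes the
formal adjoint. The function $h=-\frac B4|z|^2-\frac{iB}2x_1x_2$ satisfies
$2\dbar h=-iBx_2$, so $P(e^hf)=2e^h\dbar f$. Multiplication by $e^h$ is a bijection of
$H_0^1(\Omega)$. Thus the $\lambda_n(\Omega,B)$ are the min-max values of
\begin{equation}\label{eq.rayleigh}
\mathscr R[f]=\frac{4\int_\Omega|\dbar f|^2e^{-B|z|^2/2}\dd m}
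{\int_\Omega|f|^2e^{-B|z|^2/2}\dd m},\qquad f\in H^1_0(\Omega)\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lem.upper}
For all $n\in\N$ and $B\ge4\pi$,
\[
\lambda_n(\D,B)\le4B^{n+1}\exp\Big(-\frac B{2\pi}\Big).
\]
\end{lemma}

\begin{proof}
Write $t=B|z|^2/2$ and $s=B/(2\pi)\ge2$, so that $\D=\{t<s\}$. For $0\le j\le n-1$ let
\[
f_j=z^j(1-e^{t-s})\in H^1_0(\D),\qquad\text{so that}\qquad
\dbar f_j=-\tfrac B2z^{j+1}e^{t-s}.
\]
Integration in the angle shows that the $f_j$ are mutually orthogonal for both quadratic
forms in~\eqref{eq.rayleigh}. Hence $\lambda_n(\D,B)\le\max_j\mathscr R[f_j]$. Using $t$ as
the radial variable,
\[
\mathscr R[f_j]=\frac{2B\int_0^st^{j+1}e^{t-2s}\dd t}
{\int_0^st^j(1-e^{t-s})^2e^{-t}\dd t}.
\]
The numerator is at most $2Bs^{j+1}e^{-s}$. For $0\le t\le1$ we have
$(1-e^{t-s})^2e^{-t}\ge(1-e^{-1})^2e^{-1}>\frac17$, so the denominator is at least
$\frac1{7(j+1)}$. It follows that $\lambda_n(\D,B)\le14nBs^ne^{-s}$, and we conclude with
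$14n(2\pi)^{-n}\le7/\pi<4$.
\end{proof}

\begin{lemma}\label{lem.lower}
If $\Omega$ is a bounded open set of unit area, then for all $B\ge0$,
\[
\lambda_1(\Omega,B)\ge4\exp\Big(-\frac B{2\pi}+\frac{B\alpha(\Omega)^2}{128\pi}\Big).
\]
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\Omega)$, and let $W$ be real and smooth in $\Omega$. The operator
$T=\dbar-\frac12(\dbar W)$ has formal adjoint $T^*=-\partial_z-\frac12(\partial_zW)$, and
$T^*T-TT^*=\frac14\Delta W$. For $g=e^{W/2}f$ we have $Tg=e^{W/2}\dbar f$. Integration by
parts therefore gives the Carleman--H\"ormander inequality
\begin{equation}\label{eq.carleman}
4\int_\Omega|\dbar f|^2e^W\dd m
=4\|T^*g\|^2_{L^2}+\int_\Omega(\Delta W)|g|^2\dd m
\ge\int_\Omega(\Delta W)|f|^2e^W\dd m.
\end{equation}
We choose
\[
W=V-\frac B2|z|^2,\qquad V=\Big(\frac B2+\pi\Big)|u|^2.
\]
By~\eqref{eq.sub}, $\Delta W\ge4\pi$. By Lemma~\ref{lem.cauchy},
$\pi|u|^2\le1-\alpha(\Omega)^2/64$, and so
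\[
0\le V\le1+S,\qquad\text{where}\quad S=\frac B{2\pi}\Big(1-\frac{\alpha(\Omega)^2}{64}\Big).
\]
We use $V\le1+S$ on the left of~\eqref{eq.carleman}, and $\Delta W\ge4\pi$ and $V\ge0$ on
the right. This yields
\[
4e^{1+S}\int_\Omega|\dbar f|^2e^{-B|z|^2/2}\dd m
\ge4\pi\int_\Omega|f|^2e^{-B|z|^2/2}\dd m.
\]
Since $\pi>e$, we get $\mathscr R[f]\ge4e^{-S}$ for $f\ne0$. The lemma follows because
$C_c^\infty(\Omega)$ is dense in $H^1_0(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Lemma~\ref{lem.lower} shows that all the eigenvalues are positive. As
$\lambda_n(\Omega,B)\ge\lambda_1(\Omega,B)$, dividing the bound of Lemma~\ref{lem.lower} by
that of Lemma~\ref{lem.upper} gives~\eqref{eq.main}. Finally, $e^x\ge1+x$ and
$\alpha(\Omega)\le2$ imply
\[
\frac{\lambda_n(\Omega,B)}{\lambda_n(\D,B)}
\ge1+\frac{B\alpha(\Omega)^2}{128\pi}-(n+1)\ln B
\ge1+\frac{B\alpha(\Omega)^3}{256\pi}-(n+1)\ln B.
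\]
Since $\ln B>0$, this proves~\eqref{eq.LM} with the stated constants.
\end{proof}

\end{document}
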